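\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\disc}{\mathfrak{d}}
\newcommand{\nb}{\bar n}
\newcommand{\hf}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
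\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The doubling $\gamma$-factor over function fields]{On the characterization of the doubling $\gamma$-factor over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Kakuhama's theorem on the doubling $\gamma$-factor of a classical group over a local field of odd characteristic. The main point is the factor of the trivial representation of an anisotropic group. A model over the projective line gives it up to sign, and the sign follows from Plancherel's theorem or from positivity. No ramified Whittaker or zeta integral is evaluated. We also prove the remaining assertions directly in odd characteristic, and we correct some points in the statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

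Let $F$ be a local field of odd characteristic, and let $G$ be the isometry group of an $\epsilon$-hermitian space $V$. The doubling method of Piatetski-Shapiro and Rallis \cite{GPSR87} attaches a factor $\gamma^V(s,\pi\boxtimes\omega,\psi)$ to an irreducible representation $\pi$ of $G$ and characters $\omega,\psi$. In characteristic zero its exact normalization is due to Lapid and Rallis \cite{LR05}, with extensions in \cite{Gan12,Yam14,Kak20}. Function fields were treated by Kakuhama \cite{Kak}. His main theorem lists ten properties of the factor and asserts that eight of them characterize it.

The new difficulty over function fields is the factor of the trivial representation of a small anisotropic group, since no archimedean place is available. In \cite{Kak} four such ``minimal cases'' are settled by evaluating Whittaker integrals. Three more are settled by comparison with an isotropic space, a global argument, and the order of a pole of a zeta integral. We replace this by the following argument (Sect.~\ref{minimal}), which covers every anisotropic space.
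\begin{itemize}
\item Write $F=k((t))$. The space has a model over $k(t)$ which is unramified outside $0,\infty$ and is the same at these two places. So the expected formula holds up to a constant sign.
\item The factor is essentially $l_A(f_s)/l_A(f_{-s})$, where $A\mapsto l_A(f_s)$ is the Fourier transform of the invariant section. As $f_0$ is square integrable, $l_A(f_0)\neq0$ for some $A$, and then the quotient is $1$ at $s=0$. This gives the sign except for $\mathrm O(3)$ and $\mathrm U(2)$, where we read it off at large real $s$.
\end{itemize}

For the other assertions, \cite{Kak} refers to arguments written in characteristic zero. We prove them here, and this takes up most of the paper. Three shortcuts help. Multiplicativity reduces to Fourier inversion. Liouville's theorem replaces the evaluation of unramified Siegel series. The local functional equation and self duality follow from uniqueness.

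The statement in \cite{Kak} needs some corrections, listed in Remark~\ref{corr}. Most concern signs. In addition, uniqueness is false as printed when $\omega$ is ramified. We prove it as printed for unramified $\omega$, and for all $\omega$ once the trivial cases are prescribed for all $\omega$.

Several ideas below are borrowed. The use of a group anisotropic at two places appears in \cite{Kak}, for three of the minimal cases. The map $\Psi$ and the descent of zeta integrals in Sect.~\ref{mult} come from \cite{LR05}. The sections in Sect.~\ref{gl} are those of \cite{GPSR87} and \cite[Appendix]{Yam13}. The stability of Whittaker integrals is due to Karel \cite{Kar79}. The description of the normalizing factor as a Fourier transform, and its computation by Gauss decomposition, follow Sato, Kudla--Sweet and Ikeda; see \cite{KS97,Ike17}. Poincar\'e series are used as in \cite[Appendice I]{Hen84}. Related explicit descriptions of doubling factors appear in \cite{JLZ,GZ26}.

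\section{Settings and notations}

\subsection{Groups}
Let $E$ be $F$, a quadratic \'etale algebra, or a quaternion algebra over $F$. Let $V$ be a free $E$-module of rank $n$ with an $\epsilon$-hermitian form $\ip{\ }{\ }$, zero or non-degenerate. We attach to $V$ an algebra with involution $(B,*)$. If the form is non-degenerate, $B=\End_EV$ with the adjoint involution. If it is zero, $B=B_0\times B_0^{\rm op}$ with $B_0=\End_EV$, and $*$ exchanges the factors. Then
\[
G=\{g\in B\mid g^*g=1\},\qquad \fg=\{X\in B\mid X^*=-X\}.
\]
Let $C$ be the center of $B$, $d$ its degree, $N:B\to C$ the reduced norm, and $\tr=\Tr_{C/F}\circ\Trd$. The cases of \cite{Kak} fall into four types:
\[
\begin{array}{l|cccc}
\text{type}&\text{linear}&\text{unitary}&\text{symplectic}&\text{orthogonal}\\ \hline
\text{cases}&\rm(GL),(qGL),(QGL)&\rm(U)&\rm(Sp),(Q_1)&\rm(O),(Q_{-1})\\
d&n,\ n,\ 2n&n&n,\ 2n&n,\ 2n
\end{array}
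\]
The words even and odd refer to $d$.

Let $\psi$ be a non-trivial character of $F$ and $\omega$ a character of $C^\times$. Put $\omega_s=\omega|\cdot|_C^s$ and $\omega^*=\omega\circ*$. In the linear type $\omega$ is a pair $(\omega_1,\omega_2)$. In the case (qGL), and on the linear factor of a Levi subgroup, a single character $\omega$ is read as the pair $(\omega,\omega^*)$. Local factors over an extension of $F$ are formed with $\psi\circ\Tr$.

If $d$ is even and $A\in\fg$ is invertible, put $\disc(A)=(-1)^{d/2}N(A)$. We write $\chi_A,\chi_V,\chi_E$ for the quadratic characters attached to $\disc(A)$, to the discriminant of $V$, and to $E/F$. In the even orthogonal type $\chi_A=\chi_V$, because the Gram matrix of $\ip{\cdot}{A\cdot}$ has square reduced norm. We call $V$ unramified if $E$ is unramified or split and, when the form is non-degenerate, $V$ has a self-dual lattice.

\subsection{The principal parameter}\label{pr}
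Put $m=d,\ d+1,\ d-1$ in the unitary, symplectic and orthogonal types respectively. The standard $\gamma$-factor of the principal parameter is
\[
\gamma_0^V(s,\psi)=\prod_{i=1}^m\gamma_C\Bigl(s+\frac{m+1}2-i,1,\psi\Bigr)\times
\begin{cases}\gamma(s,\chi_V,\psi)&\text{even orthogonal, }d>0,\\1&\text{otherwise.}\end{cases}
\]
For unramified $V$ this is the factor of the Satake parameter of the trivial representation.

\subsection{Results quoted}
We use the theories of Tate and Godement--Jacquet \cite{GJ72}, the classification of forms \cite{Sch85}, Bernstein's continuation principle \cite{Ban98}, and the continuation and functional equation of Eisenstein series \cite{MW95}. We also use the following results, all valid in odd characteristic.
\begin{enumerate}
\item[(Q1)] Standard intertwining integrals converge in a cone and are rational \cite[IV.1.1]{Wal03}. On spherical vectors they are given by the Gindikin--Karpelevich formula \cite{Cas80}. Parabolic induction of a generic unramified twist of an irreducible representation is irreducible \cite[VI.8.5]{Ren10}.
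\item[(Q2)] The vectors fixed by the pro-$p$ radical of an Iwahori subgroup inject into the Jacquet module for the corresponding minimal parabolic subgroup \cite{Cas80,MP96}.
\item[(Q3)] For a quadratic field extension $E/F$ and $a\in F^\times$, the integral of $\psi(ayy^*)$ over a large lattice of $E$, for the self-dual measure, is $\lambda\chi_E(a)|a|^{-1}$. Here $\lambda=\varepsilon(\hf,\chi_E,\psi)$ \cite{Wei64,JL70}.
\item[(Q4)] In the symplectic type, the Fourier transform of $\omega_s(NX)|NX|^{-(d+1)/2}$ with respect to $\psi(\tr XA)$ is given at invertible $A\in\fg$ by
\[
\omega_s(NA)^{-1}\gamma(s+\hf,\omega\chi_A,\psi)\,\varepsilon(\hf,\chi_A,\psi)^{-1}
\]
times a factor independent of $A$ (\cite[Theorem 2.1]{Ike17} for split $B$, and \cite{Yam17} otherwise). This is needed only to see that the $\gamma$-factor is well defined.
\item[(Q5)] Let $\mathbf G$ be a split connected semisimple group over a global function field, and $v_0$ a place. Every irreducible supercuspidal representation at $v_0$ is a component of a cuspidal representation whose other components are constituents of principal series \cite[Theorem 1.1]{GL18}.
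\end{enumerate}

\section{The doubling method}

\subsection{Zeta integrals and intertwining operators}
Split $V\oplus V$ into the diagonal and the antidiagonal. The doubled group becomes $H=\{h\in\GL_2(B)\mid{}^th^*wh=w\}$, where $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $a\in B^\times$, $X\in\fg$ and $g_1,g_2\in G$ it contains
\[
m(a)=\mat a00{a^{*-1}},\quad n(X)=\mat1X01,\quad \nb(X)=\mat10X1,\quad
(g_1,g_2)=\frac12\mat{g_1+g_2}{g_1-g_2}{g_1-g_2}{g_1+g_2}.
\]
Put $g_X=(1+X)(1-X)^{-1}$ when this is defined. Matrix multiplication gives
\begin{equation}\label{ids}
\nb(X)m(a)=m(a)\nb(a^*Xa),\qquad (g,g)=m(g),\qquad (g_X,1)\in m(1+X)\,n(\fg)\,\nb(X).
\end{equation}

Let $P=m(B^\times)n(\fg)$ and $\|a\|=\delta_P(m(a))^{1/2}$. Put $\mu=\omega_s\circ N$ and $\mu'(a)=\mu(a^*)^{-1}$, and let $I(\mu)=\Ind_P^H\mu$ be the normalized induced representation. It is irreducible for generic $s$ by (Q1). (For orthogonal $H$, note that its two constituents on the identity component have different cuspidal supports.) Unless stated otherwise, the restriction of a section to a fixed compact open subgroup $K_H$ with $H=PK_H$ is independent of $s$. For an irreducible representation $\pi$ of $G$, put
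\[
Mf(h)=\int_\fg f(\nb(X)wh)\,dX,\qquad Z(f)=\int_Gf((g,1))\pi(g)\,dg .
\]
Then $Mf\in I(\mu')$. The second integral is understood through matrix coefficients.

\subsection{Normalization of the intertwining operators}
Outside the odd orthogonal type, call $A\in\fg$ \emph{admissible} if it is invertible, and put $e=0$. In the odd orthogonal type, call $A$ admissible if its kernel is an anisotropic line $Fz$, and let $e$ be the orthogonal projection onto $Fz$. In all cases put $\fg'=(1-e)\fg(1-e)$ and $\tau=(1,1-2e)\in H$, and define
\[
l_A(f)=\int_\fg f(\nb(X))\psi(\tr XA)\,dX,\qquad
l'_A(f)=\int_{\fg'}f(\nb(X)\tau)\psi(\tr XA)\,dX.
\]
If $e=0$, then $l_A'=l_A$. If $e\ne0$, then $\fg=\fg'\oplus(z^\perp\wedge z)$, where $(v\wedge z)x=v\ip zx-z\ip vx$, and
\begin{equation}\label{tau}
\tau\,\nb(Y)\,\tau=m(1+eY)\qquad(Y\in z^\perp\wedge z).
\end{equation}
In this case, following \cite[\S6]{LR05}, we give $z^\perp\wedge z\cong z^\perp$ the measure self-dual for $\psi(\ip zz\ip v{Av'})$, and $\fg'$ the quotient measure.

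Both functionals transform under $\nb(X)$ by $\psi(-\tr XA)$. By \eqref{ids},
\begin{equation}\label{hom}
l_{aAa^*}(f)=\mu(a)\|a\|^{-1}\,l_A(m(a)^{-1}f).
\end{equation}
If $e\neq0$ and $a=1-e+te$, then $\tau m(a)\tau=m(a)^{-1}$, so
\begin{equation}\label{eig}
l_A\circ m(a)=\omega_s(t)\|a\|^{-1}l_A,\qquad l'_A\circ m(a)=\omega_s(t)^{-1}\|a\|^{-1}l'_A.
\end{equation}

The points of $P\backslash H$ are the totally isotropic subspaces $\Lambda$ of rank $n$ in the doubled space. Two standard facts of linear algebra hold over any field of characteristic $\neq2$.
\begin{enumerate}
\item[(O1)] Suppose the form is non-degenerate. By Witt's theorem the $G\times G$-orbit of $\Lambda$ is determined by the dimension of $W=\Lambda\cap(V\oplus0)$. The open orbit has $W=0$ and is a copy of $G\times1$. The stabilizer of $\Lambda$ contains $(g,1)$ whenever $g$ preserves $W$ and is trivial on $W^\perp/W$.
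\item[(O2)] The character $\psi(\tr XA)$ is trivial on the stabilizer of $\Lambda$ in $\nb(\fg)$ only if $\Lambda$ meets the antidiagonal inside $\ker A$. This leaves only the $\nb(\fg)$-orbits of $1$ and $\tau$.
\end{enumerate}

We write $\int^\st$ for an integral which takes the same value over all sufficiently large lattices.

\begin{prop}\label{exist}
\begin{enumerate}
\item For all $s$, $l_A(f)$ and $l'_A(f)$ are given by stable integrals, uniformly in $s$.
\item $Z(f)$ converges for $\Re s\gg0$ and is rational in $q^{-s}$. There are non-zero rational functions $\Gamma$ and $c(A)$ with $Z\circ M=\Gamma Z$ and $l'_A\circ M=c(A)\,l_A$.
\item For $\Re s\gg0$,
\begin{equation}\label{c}
c(A)=\int^\st_{\fg'}\mu(X+e)\|X+e\|^{-1}\psi(\tr XA)\,dX .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $a\mapsto aAa^*$ is submersive at $1$. By \eqref{hom}, $l_A(f)$ is therefore constant on a neighborhood of $A$ independent of $s$. Averaging over a small lattice around $A$ cuts the integral down to the dual lattice. For $l'_A$, argue inside $z^\perp$.

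(2) By (O2), $l_A$ and $l'_A$ span the functionals with their equivariance under $\nb(\fg)$. With \eqref{eig} this gives $c(A)$. The assertions on $Z$ in the linear type are proved in Sect.~\ref{gl}. In the other types, Pl\"ucker coordinates show that $f((g,1))$ decays like a power of the norm of $g$, with exponent growing linearly in $\Re s$. This gives convergence. By (O1), a functional on a non-open orbit with the equivariance of $Z$ forces a character of the center of $\GL(W)$, varying with $s$, to occur in a Jacquet module of $\pi$. For generic $s$ this is impossible. The open orbit carries a single such functional up to scalars. Bernstein's principle now gives rationality and $\Gamma$.

(3) Put $\kappa(h)=\mu(h_{21})\|h_{21}\|^{-1}$ if the lower left entry $h_{21}$ is invertible, and $\kappa(h)=0$ otherwise. Then $x\mapsto\kappa(hx^{-1})f(x)$ is a density on $P\backslash H$. Its integral, computed in the chart $\nb(\fg)wh$, is $Mf(h)$. Take $f$ supported in $P\nb(\fg)$ and use the chart $\nb(\fg)$ instead. For $Y\in\fg'$ we get
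\[
Mf(\nb(Y)\tau)=\int_\fg\mu(Y-X'+e)\|Y-X'+e\|^{-1}f(\nb(X))\,dX,\qquad X'=(1-e)X(1-e).
\]
Integrate against $\psi(\tr YA)$ over a large lattice.
\end{proof}

Put $M^*=c(A)^{-1}M$ and $\Gamma^*=c(A)^{-1}\Gamma$. Thus $l'_A\circ M^*=l_A$ and $Z\circ M^*=\Gamma^*Z$. For $n=0$ we have $\Gamma^*=1$.

\section{Statement of the main theorem}

\subsection{Definition of the $\gamma$-factor}

\begin{df}\label{def}
Let $c_\pi$ be the central character of $\pi$. For admissible $A$, put
\[
\gamma^V(s+\hf,\pi\boxtimes\omega,\psi)=\Gamma^*\cdot c_\pi(-1)\cdot\mu(A-e)^{-1}\cdot r(A),
\]
where
\[
r(A)=\begin{cases}
1&\text{linear or odd unitary},\\
\chi_E(\disc(A))&\text{even unitary},\\
\gamma(s+\hf,\omega\chi_A,\psi)\,\varepsilon(\hf,\chi_A,\psi)^{-1}&\text{symplectic},\\
\varepsilon(\hf,\chi_V,\psi)&\text{even orthogonal},\\
\eta(V)&\text{odd orthogonal}.
\end{cases}
\]
Here $\eta(V)$ is the Hasse invariant of the even Clifford algebra. It is $1$ if $V$ has Witt index $(n-1)/2$, and $-1$ otherwise.
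\end{df}

\begin{lem}\label{indep}
This does not depend on $A$.
\end{lem}

\begin{proof}
We must show that $c(A)\mu(A-e)/r(A)$ is constant. If $e=0$, a change of variables in \eqref{c} shows that it is invariant under $A\mapsto aAa^*$. In the linear and even orthogonal types this action is transitive. In the symplectic type we apply (Q4).

\emph{Odd orthogonal type.} For a basis $(v_i)$ of $V$ put $S_{ij}=\ip{v_i}{Xv_j}$. The measure
\[
dX=|\det\ip{v_i}{v_j}|^{-(n-1)/2}\prod_{i<j}dS_{ij}
\]
is independent of the basis. Take $v_n=z$, and let $v_1,\dots,v_{n-1}$ be a symplectic basis of $z^\perp$ for $\ip{\cdot}{A^{-1}\cdot}$. The Gram determinant of $z^\perp$ is then $a=N(A+e)$. The self-dual measure on $z^\perp\wedge z$ is $|\ip zz|^{-(n-1)/2}\prod_i dS_{in}$, so the measure on $\fg'$ is $|a|^{-(n-1)/2}dS$. On $\fg'$ we have $N(X+e)=a^{-1}\det S$, and $\tr XA$ is a fixed linear form in $S$. Hence $\omega_s(a)c(A)$ is constant.

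\emph{Unitary type, $E$ a field.} Let $R$ be a Gram matrix of $V$, and take $\alpha\in E^\times$ with $\alpha^*=-\alpha$. The matrices $S=\alpha^{-1}RX$ and $T=2\alpha AR^{-1}$ are hermitian. Up to a constant, positive when $\omega=1$ and $s$ is real, $c(A)$ equals
\[
\Theta_n(T)=\int^\st\xi(\det S)\psi(\Tr ST)\,dS,\qquad \xi=\omega_s|_{F^\times}\cdot|\cdot|^{-n}.
\]
We claim that, with the same $\xi$ in $\Theta_{n-1}$,
\begin{equation}\label{herm}
\Theta_n(\langle a\rangle\oplus T')=\Theta_{n-1}(T')\,\frac{\lambda^{n-1}\chi_E(\det T')}{|\det T'|}
\int_F^\st\xi(x)\chi_E(x)^{n-1}|x|^{n-1}\psi(ax)\,dx.
\end{equation}
Write $S=\left(\begin{smallmatrix}x&{}^ty^*\\y&S'\end{smallmatrix}\right)$, so that $\det S=x\det(S'-y\,{}^ty^*/x)$. Take the difference of the left sides for two values $a_1,a_2$. As $\psi(a_1x)-\psi(a_2x)$ vanishes near $0$, $x$ is confined to a compact subset of $F^\times$. We may then integrate over $S'$, and next over $y$ by (Q3). This proves \eqref{herm} up to an additive constant. The constant is zero, since $a\mapsto at^2$ multiplies both sides by $\omega_s(t)^{-2}$.

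For fixed $T'$, every orbit contains some $\langle a\rangle\oplus T'$. By \eqref{herm}, $\Theta_n(T)$ is therefore proportional to $\omega_s(\det T)^{-1}\chi_E(\det T)^{n-1}$. Since $\det T/N(A)$ is constant, we are done.
\end{proof}

\subsection{Minimal cases}
The \emph{trivial} spaces are the non-degenerate spaces with $n=0$ and the orthogonal lines. The \emph{minimal} spaces of \cite{Kak} are the anisotropic spaces, including the trivial ones, other than $(\mathrm Q_{-1},n=2,3)$ and $(\mathrm U,n=2)$ with $E/F$ unramified.

\subsection{Main theorem}

\begin{thm}\label{main}
The factors of Definition~\ref{def} have the following properties.
\begin{enumerate}
\item (unramified twisting) $\gamma^V(s,\pi\boxtimes\omega_{s_0},\psi)=\gamma^V(s+s_0,\pi\boxtimes\omega,\psi)$.
\item (multiplicativity) Let $W\subset V$ be totally isotropic with stabilizer $Q$, and put $V_1=W^\perp/W$. If $\pi$ is a subquotient of $\Ind_Q^G(\sigma_0\boxtimes\sigma_1)$ with $\sigma_0,\sigma_1$ irreducible, then
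\[
\gamma^V(s,\pi\boxtimes\omega,\psi)=\gamma^W(s,\sigma_0\boxtimes\omega,\psi)\,\gamma^{V_1}(s,\sigma_1\boxtimes\omega,\psi).
\]
\item (unramified cases) For unramified $V,\pi,\omega,\psi$, the factor is the quotient of standard $L$-factors $L(1-s,\pi^\vee\boxtimes\omega^{-1})/L(s,\pi\boxtimes\omega)$.
\item (split cases) If $E$ is split, the factor equals that of the Morita equivalent space over $F$. In the case {\rm(qGL)} it is the product of the factors of the two components, with characters $(\omega_1,\omega_2)$ and $(\omega_2,\omega_1)$.
\item (functional equation) $\gamma^V(s,\pi\boxtimes\omega,\psi)\,\gamma^V(1-s,\pi^\vee\boxtimes\omega^{-1},\psi^{-1})=1$.
\item (self duality) $\gamma^V(s,\pi^\vee\boxtimes\omega,\psi)=\gamma^V(s,\pi\boxtimes\omega^*,\psi)$.
\item (dependence on $\psi$) Replacing $\psi$ by $\psi(a\,\cdot)$ multiplies the factor by $\omega_{s-1/2}(a)^{d'}$, and also by $\chi_V(a)$ in the even orthogonal type. Here $d'=d+1$ in the symplectic type, $d'=d-1$ in the odd orthogonal type, and $d'=d$ otherwise.
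\item (minimal cases) For every anisotropic $V$, $\gamma^V(s,1\boxtimes1,\psi)=\gamma_0^V(s,\psi)$.
\item[$(8')$] (trivial cases) For trivial $V$ and every $\omega$, $\gamma^V(s,1\boxtimes\omega,\psi)$ is $\gamma(s,\omega,\psi)$ in the symplectic type and $1$ otherwise.
\item ($\GL_n$-factors) In the linear type,
\[
\gamma^V(s,\pi\boxtimes\omega,\psi)=\gamma^{GJ}(s,\pi\otimes\omega_1,\psi)\,\gamma^{GJ}(s,\pi^\vee\otimes\omega_2,\psi).
\]
\item (global functional equation) Let $\V$ be a space over a global field $\F$ of odd characteristic, $\Pi$ an irreducible cuspidal representation of its isometry group, $\omega$ a Hecke character, and $\psi$ a non-trivial character of $\A/\F$. If all are unramified outside a finite set $S$, then
\[
L^S(s,\Pi\boxtimes\omega)=\prod_{v\in S}\gamma^{\V_v}(s,\Pi_v\boxtimes\omega_v,\psi_v)\cdot L^S(1-s,\Pi^\vee\boxtimes\omega^{-1}).
\]
\end{enumerate}
Properties {\rm(1)--(4), (7), (9), (10)}, together with {\rm(8)} for minimal $V$, determine the factors for all $\pi$ and all unramified $\omega$. With $(8')$ they determine the factors for all $\omega$.
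\end{thm}

\begin{rem}\label{corr}
This is the main theorem of \cite{Kak}, with (8) extended and with the following corrections.

(a) In the odd orthogonal type, the definition in \cite{Kak}, taken with the line $F(0,z)$, has been multiplied by $c_\pi(-1)\omega(-1)$. The first sign is needed for (2). The second is needed for $(8')$.

(b) Multiplying all odd orthogonal factors by $\omega(-1)$ preserves each of (1)--(10). So these ten properties do not imply uniqueness, and some condition such as $(8')$ must be added.

(c) In the unitary type \cite{Kak} takes $r=\chi_E(\disc(V))$. This agrees with our $r(A)$ when $n$ is even and $\ip{\cdot}{A\cdot}$ is hyperbolic. For the other class of $A$ the sign must change, by \eqref{herm}. For odd $n$ the sign must be dropped, since rescaling the form changes it and nothing else. In (8) the factor is taken over $E$; that of the induced parameter over $F$ is $\lambda^n$ times it.

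(d) We have corrected the sign of $\disc(A)$ in the case (Sp), and the multiplier in (7) in the unitary and odd orthogonal types.
\end{rem}

\section{Proof of the main theorem}

Here we prove everything except (8). Its proof, in Sect.~\ref{minimal}, uses neither (5), (6) nor uniqueness.

\subsection{Uniqueness}
Let $D(\pi\boxtimes\omega)$ be the quotient of a second family by ours. It is independent of $\psi$, is $1$ in the linear type, and does not change on passing from $\pi$ to $\sigma_1$ in (2). For cuspidal $\Pi$ we have
\begin{equation}\label{prod}
\prod_vD(\Pi_v\boxtimes\omega_v)=1.
\end{equation}
By (4) we may assume that $E$ is a division algebra. If $\omega$ is unramified, we may assume $\omega=1$. We then take all Hecke characters below to be trivial, and $(8')$ is not used. Write $F=\F_{v_0}$.

For a global space $\V$, choose compact open subgroups $K_v$, standard for almost all $v$. We require $K_v$ to contain an Iwahori subgroup and the maximal compact subgroup of the corresponding minimal Levi subgroup. By (Q2), (1), (2), (4) and (8), the following holds.
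\begin{enumerate}
\item[$(*)$] $D(\Pi_v\boxtimes\omega_v)=1$ if $\Pi_v^{K_v}\ne0$, $\omega_v$ is unramified, and the anisotropic kernel of $\V_v$ is minimal.
\end{enumerate}
Let $\varphi=\otimes\varphi_v\in C_c^\infty(G(\A))$ have support meeting $G(\F)$ in $\{1\}$. Then $\sum_{x\in G(\F)}\varphi(xg)$ is non-zero. It is cuspidal if $\V$ is anisotropic or some $\varphi_v$ is a supercuspidal matrix coefficient. In that case we get a cuspidal $\Pi$ such that each $\Pi_v$ is a quotient of the representation generated by $\varphi_v$.

\emph{Step 1: the sign character of $\mathrm O(1)$.} Globalize the line to $\langle a\rangle$ and $\omega$ to a Hecke character, and put $D_v=D(\sgn\boxtimes\omega_v)$. By \eqref{prod} and $(8')$, $D_vD_{v'}=1$ for $v\neq v'$. So it suffices to find $v_1\ne v_0$ with $D_{v_1}=1$.

Take an anisotropic ternary space $\V$ of determinant $-a$. The group $\Delta=\SO(\V)(\F)\cap\prod K_v$ is finite. For almost all $v_1$, it embeds in $\mathrm{PGL}_2$ of the residue field at $v_1$, and some point of the projective line has trivial stabilizer in $\Delta$. Choose such a $v_1\neq v_0$ with $\omega_{v_1}$ unramified. Let $\varphi_{v_1}$ be the character of the Iwahori subgroup of that point given by a character $\theta$ of the residual torus $\GL_1$ with $\theta(-1)=-1$. Elsewhere let $\varphi_v$ be the characteristic function of $K_v\cap\SO(\V_v)$.

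Extend the resulting $\Pi$ to $\mathrm O(\V)=\SO(\V)\times\{\pm1\}$, trivially on the second factor. By (Q2), $\Pi_{v_1}$ is a subquotient of some $\Ind(\sigma_0\boxtimes\sigma_1)$ with $\sigma_0(-1)=-1$. Hence $\sigma_1=\sgn$. Now $(*)$ and \eqref{prod}, with trivial Hecke character, give $D_{v_1}=1$.

\emph{Step 2: split symplectic and orthogonal groups.} By (2), $(8')$ and Step 1, we may assume that the identity component $G^\circ$ is semisimple and non-trivial, and that $\pi$ is supercuspidal. Apply (Q5) to a constituent of $\pi|_{G^\circ}$. In the orthogonal case, induce to $G(\A)$ and take a cuspidal constituent. If necessary, twist it by $\det$ at $v_0$ and one other place. We get $\Pi$ with $\Pi_{v_0}=\pi$ whose other components lie in principal series. At those places $D=1$, so $D(\pi\boxtimes\omega)=1$.

\emph{Step 3: the general case.} Again let $\pi$ be supercuspidal. We choose $\E,\V$ globalizing $E,V$ so that the anisotropic kernel is minimal at every $v\ne v_0$. This is automatic except in two cases.
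\begin{itemize}
\item In $(\mathrm Q_{-1})$, let $\E$ ramify exactly at $v_0,v_1$. By weak approximation we can make the kernel at $v_1$ have rank at most $1$.
\item In (U) with $n$ even, let $\E$ ramify at some $v_1\neq v_0$. Take the discriminant to be a local norm outside $v_0,v_1$.
\end{itemize}
Let $v_2\ne v_0$ be a place where $\E$ and $\V$ split. There $D=1$, by Step 2, (4) and (9).

Up to an unramified twist, $\omega$ extends to a Hecke character unramified outside $v_0,v_2$. Indeed the only obstruction lies on the constants, and they inject into the units at $v_2$. Let $\varphi_{v_0}$ be a matrix coefficient of $\pi$, let $\varphi_{v_2}$ have small support around $1$, and let $\varphi_v=1_{K_v}$ elsewhere. Then $(*)$ and \eqref{prod} give $D(\pi\boxtimes\omega)=1$.

\subsection{Formal properties and split cases}\label{formal}
Property (1) is clear. Property (4) holds because the construction depends only on $(B,*)$, and is compatible with products of algebras.

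For (7), note that $\Gamma^*$ is the same for $(A,\psi(a\,\cdot))$ and $(aA,\psi)$. By Lemma~\ref{indep} the multiplier is $\mu(aA-e)/\mu(A-e)$ times the change of $r$ with $\psi$. The latter is $\omega_s(a)$ in the symplectic type, $\chi_V(a)$ in the even orthogonal type, and $1$ otherwise.

Property $(8')$ for $n=0$ is the definition. For an orthogonal line we have $\fg=0$ and $\tau=w=(1,-1)$. So $c(A)=1$, $\Gamma=\omega(-1)c_\pi(-1)$, and $\gamma^V=1$.

Finally, consider the families
\[
\gamma^V(1-s,\pi^\vee\boxtimes\omega^{-1},\psi^{-1})^{-1}\qquad\text{and}\qquad\gamma^V(s,\pi^\vee\boxtimes\omega^*,\psi).
\]
They inherit (1)--(4), (7)--(10) and $(8')$ from $\gamma^V$, because the explicit factors in those properties satisfy (5) and (6). So (5) and (6) will follow from uniqueness.

\subsection{$\GL_n$-factors}\label{gl}
Replace $F$ by the center of $B_0$. Then $H=\GL_2(B_0)$ and $\mu=(\mu_1,\mu_2)$. Write $|g|=|N g|$, and take $A=(\hf,-\hf)$, so that the character of $\fg\cong B_0$ is $\psi\circ\Trd$. Let $\Phi$ be a Schwartz function on the row space $B_0^2$, and $\widehat\Phi$ its Fourier transform on the column space. Put
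\begin{align*}
f_\Phi(h)&=\mu_1(h)|h|^{d/2}\int_G\Phi((0,t)h)\,(\mu_1\mu_2)(t)|t|^d\,dt\ \in I(\mu),\\
f'_\Phi(h)&=\mu_1(h)|h|^{-d/2}\int_G\widehat\Phi\bigl(h^{-1}\tbinom t0\bigr)(\mu_1\mu_2)(t)^{-1}|t|^d\,dt\ \in I(\mu').
\end{align*}
These are Godement--Jacquet integrals, so they continue rationally in $s$. Both are equivariant for the same action of $H$ on $\Phi$. If $\widetilde\Phi$ is the Fourier transform of $\Phi$ in the first variable, then
\begin{equation}\label{godement}
l_A(f_\Phi)=\int_G\widetilde\Phi(t^{-1},t)\,(\mu_1\mu_2)(t)\,dt=l_A(f'_\Phi).
\end{equation}
So $l_A$ kills every translate of $M^*f_\Phi-f'_\Phi$. By generic irreducibility, $M^*f_\Phi=f'_\Phi$, and the $f_\Phi$ span $I(\mu)$ for generic $s$.

It suffices to consider $\Phi(u,v)=\Phi_1(v+u)\Phi_2(v-u)$. Substitute $x=tg$, $y=t$ in $Z(f_\Phi)$, and $x=g^{-1}t/2$, $y=-t/2$ in $Z(f'_\Phi)$. Since $|2|=1$, we get
\begin{align*}
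Z(f_\Phi)&=\iint\Phi_1(x)\Phi_2(y)\,\mu_1(x)\mu_2(y)|xy|^{d/2}\,\pi(y^{-1}x)\,dx\,dy,\\
Z(f'_\Phi)&=c_\pi(-1)\mu(A)\iint\widehat\Phi_1(x)\widehat\Phi_2(y)\,\mu_1(x)^{-1}\mu_2(y)^{-1}|xy|^{d/2}\,\pi(yx^{-1})\,dx\,dy .
\end{align*}
By admissibility these are finite sums of products of two Godement--Jacquet integrals. Their functional equations give Proposition~\ref{exist}(2) in the linear type, and (9). Property (2) in the linear type then follows from the multiplicativity of $\gamma^{GJ}$.

\subsection{Multiplicativity}\label{mult}
Let the form be non-degenerate and $E$ a division algebra. Write $V=W\oplus V_1\oplus W'$, $Q=LU$ and $\fg=\fu^-\oplus\fl\oplus\fu$. The block diagonal subalgebra $B_L\subset B$ is the product of the algebras attached to $W$ and $V_1$. Its doubled group $H_L$ is a Levi subgroup of the stabilizer of $W\oplus W$ in $H$. We mark its objects with $L$, and choose $A\in\fl$.

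Let $\nu$ be the positive character of $H_L$ with $\nu((g_1,g_2))=\delta_Q(g_1g_2)^{1/2}$. Put
\[
\Psi f(h)=\nu(h)^{-1}\int_\fu f(\nb(Y)h)\,dY=\nu(h)^{-1}\int_Uf((u,1)h)\,du\qquad(h\in H_L).
\]
The two integrals agree by \eqref{ids}. This is the standard intertwining integral along the unipotent radical of that stabilizer, so it is rational in $s$. Moreover $\Psi f\in I^L(\mu)$. Indeed, for $a\in B_L^\times$ let $j_\pm(a)$ be the Jacobians of $Y\mapsto a^*Ya$ on $\fu$ and $\fu^-$. The integral transforms under $m(a)$ by $\mu(a)\|a\|_L\,(j_-/j_+)(a)^{1/2}$. The last factor is inverted by $a\mapsto a^*$ and equals $\delta_Q$ on $L$, so it is $\nu(m(a))$.

\begin{lem}\label{comm}
$\Psi\circ M^*=M^{L*}\circ\Psi$.
\end{lem}

\begin{proof}
For $Y\in\fu$, let $Y^\flat$ be its block $W'\to V_1$ plus half its block $W'\to W$. Put $b_Y=Y^\flat(A+e)^{-1}$. Then $b_Yb_{Y'}=0$ and $(1+b_Y)A(1+b_Y)^*=A+Y$. We claim that
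\begin{equation}\label{inv}
l^L_A(\Psi f)=\int_\fu l_A(m(1-b_Y)f)\,d^\vee Y,\qquad
l'^{L}_A(\Psi f)=\int_\fu l'_A(m(1-b_Y)f)\,d^\vee Y.
\end{equation}
Here $\fg$ has the product measure, and $d^\vee Y$ is dual to the measure on $\fu^-$.

As functionals of $f$, both integrands transform under $\nb(X)$ by $\psi(-\tr X(A+Y))$. So they have compact support in $Y$, and both integrals are finite sums, uniformly in $s$. We may therefore assume $\Re s\gg0$. By \eqref{hom} the first integrand is $l_{A+Y}(f)$. This is the Fourier transform of the integrable function
\[
Y^-\longmapsto\int_{\fl\oplus\fu}f(\nb(X+Y^-))\psi(\tr XA)\,dX\qquad(Y^-\in\fu^-),
\]
whose value at $0$ is $l_A^L(\Psi f)$. So the first identity is Fourier inversion.

Suppose $e\ne0$, and use a prime for intersection with $\fg'$. The same argument inside $z^\perp$ gives
\[
\int_{\fu'}l'_A(m(1-b_Y)f)\,d^\vee Y=\int_{\fl'\oplus\fu'}f(\nb(X)\tau)\psi(\tr XA)\,dX.
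\]
A complement of $\fu'$ in $\fu$ consists of the elements $Y=Ax\wedge z$ with $x\in W$. For these, $m(1-b_Y)=\tau\nb(x\wedge z)\tau$ by \eqref{tau}. Replace $f$ by $m(1-b_Y)f$ and integrate over $x$. This gives the second identity. The measures match because $\tr\bigl((Ax\wedge z)(v\wedge z)\bigr)=2\ip zz\ip x{Av}$.

By \eqref{inv} and $l'_A\circ M^*=l_A$,
\[
l'^L_A(\Psi M^*f)=l^L_A(\Psi f)=l'^L_A(M^{L*}\Psi f).
\]
So the image of $\Psi M^*-M^{L*}\Psi$ is an $H_L$-stable subspace of $I^L(\mu')$ killed by $l'^L_A$. It is zero for generic $s$.
\end{proof}

Let $\sigma=\sigma_0\boxtimes\sigma_1$, and write $G=QK$ with $K$ compact open. For $\phi\in\Ind_Q^G\sigma$ and $\phi^\vee\in\Ind_Q^G\sigma^\vee$, the Iwasawa decomposition and \eqref{ids} give
\begin{equation}\label{descent}
\bigl(Z(f)\phi,\phi^\vee\bigr)=\int_{K\times K}\mu(k')^{-1}\Bigl(Z^L\bigl(\Psi((k,k')f)\bigr)\phi(k),\ \phi^\vee(k')\Bigr)\,dk\,dk'.
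\end{equation}
Every matrix coefficient of $\pi$ is one of $\Ind_Q^G\sigma$. So Lemma~\ref{comm} shows that $\Gamma^*(\pi)=\Gamma^*(\sigma_0)\Gamma^*(\sigma_1)$. The factors $c_\pi(-1)$ and $\mu(A-e)$ are multiplicative. Finally $r(A)=r(A|_{V_1})$: in the even types the discriminants differ by a square or a norm, and in the odd orthogonal type $\eta(V)=\eta(V_1)$. This proves (2).

\subsection{Unramified cases}
Let all data be unramified. Take $A+e$ to be an automorphism of the self-dual lattice, with $e$ integral. Give integral points volume $1$, and let $f^\circ_s$ be the spherical section with $f_s^\circ(1)=1$.

By (1), (2), (4), $(8')$ and (9), property (3) reduces to $\pi=1$ and $\omega=1$ for $\mathrm U(1)$ and anisotropic $\mathrm O(2)$. There $\fg\cong F$, and \eqref{ids} gives
\[
l_A(f_s^\circ)=\int_F\max(1,|x|)^{-2s-1}\psi(x)\,dx=1-q^{-2s-1}=L(s+\hf,1\boxtimes1)^{-1}.
\]
As $\Gamma^*=l_A(f_s^\circ)/l_A(f^\circ_{-s})$ and $r(A)=1$, this proves (3).

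Put $L_A(s)=L(s,\omega\chi_A)$ in the symplectic type and $L_A=1$ otherwise. We identify $Z(f_s^\circ)$ with its eigenvalue on the spherical vector of $\pi$.

\begin{lem}\label{unr}
$Z(f_s^\circ)/l_A(f_s^\circ)=Z(f_s^\circ)/l'_A(f_s^\circ)=L(s+\hf,\pi\boxtimes\omega)/L_A(s+\hf)$.
\end{lem}

\begin{proof}
In the linear type, we may take $A=(\hf,-\hf)$ by \eqref{hom}. Let $\Phi$ be the characteristic function of the integral points. Then $l_A(f_\Phi)=1$ by \eqref{godement}, and $Z(f_\Phi)=L(s+\hf,\pi\boxtimes\omega)$.

In the other types we may assume that $E$ is a field and $\omega=1$. We claim that $L(s+\hf,\pi)/Z(f^\circ_s)$ is holomorphic for $\Re s\ge0$ and tends to $1$ as $\Re s\to\infty$. For anisotropic $V$ this is clear. Otherwise apply \eqref{descent} with $W$ a line. The quotient for $V$ is that for $V_1$ multiplied by $\zeta_E(2s+1)/\Psi f_s^\circ(1)$. By the Gindikin--Karpelevich formula, $\Psi f_s^\circ(1)$ is a product of factors $\zeta(x)/\zeta(x+1)$, with $\zeta=\zeta_F$ or $\zeta_E$. There is one factor for each root of $H$ of the form $e_a+e_n$ with $1<a\le n$. It has $x=2s+a-1$, halved for the long root of a symplectic group. The claim follows by induction.

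Put
\[
\beta(s)=\frac{l_A(f_s^\circ)\,L(s+\hf,\pi)}{Z(f_s^\circ)\,L_A(s+\hf)},
\]
and define $\beta'$ in the same way with $l'_A$. The functions $l_A(f^\circ_s)$ and $l'_A(f_s^\circ)$ are entire, and tend to $1$ as $\Re s\to\infty$ by dominated convergence. So the rational functions $\beta,\beta'$ are holomorphic for $\Re s\geq0$ and tend to $1$. Since $M^*f_s^\circ$ is a multiple of $f^\circ_{-s}$,
\[
\Gamma^*=\frac{l_A(f_s^\circ)}{Z(f_s^\circ)}\cdot\frac{Z(f^\circ_{-s})}{l'_A(f^\circ_{-s})}.
\]
Thus (3) says that $\beta(s)=\beta'(-s)$. Hence $\beta$ is entire and bounded, and $\beta=\beta'=1$.
\end{proof}

\subsection{Global functional equation}
For the linear type and the hyperbolic orthogonal plane, (10) follows from (2), (9) and \cite{GJ72}. In the remaining cases the center of $G^\circ$ is anisotropic. Choose an admissible $A$ over $\F$ and use Tamagawa measures. By (3) we may enlarge $S$ so that Lemma~\ref{unr} applies outside $S$.

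Let $\mathcal E(f)$ be the Eisenstein series on $H(\A)$, so that $\mathcal E(Mf)=\mathcal E(f)$. Integrate it over $G\times G$ against cusp forms in $\Pi\boxtimes(\Pi^\vee\otimes\mu^{-1})$. By (O1) and cuspidality only the open orbit contributes, and we obtain $Z(f)=\prod_vZ(f_v)$. This is the basic identity of \cite{GPSR87}. By (O2), the $A$-th Fourier coefficient of $\mathcal E(f)$ is $l_A(f)=\prod_vl_A(f_v)$ if $e=0$. If $e\neq0$ it is $l_A(f)+l'_A(f)$, and \eqref{eig} separates the two terms. So all these products continue meromorphically, and
\[
Z(Mf)/l'_A(Mf)=Z(f)/l_A(f).
\]
Take $f_v$ spherical outside $S$. Then Lemma~\ref{unr} turns this into
\[
\prod_{v\in S}\Gamma_v^*\cdot\frac{L^S(\hf-s,\Pi^\vee\boxtimes\omega^{-1})}{L^S(\hf+s,\Pi\boxtimes\omega)}
=\begin{cases}L^S(\hf-s,\omega^{-1}\chi_A)/L^S(\hf+s,\omega\chi_A)&\text{symplectic},\\1&\text{otherwise.}\end{cases}
\]
By Tate's functional equation and reciprocity, the right side is $\prod_{v\in S}r_v(A)^{-1}$. The products over $S$ of $c_{\Pi_v}(-1)$ and of $\mu_v(A-e)$ are $1$. This proves (10).

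\section{The $\gamma$-factor of the trivial representation}\label{minimal}

It remains to prove (8). Let $V$ be anisotropic, $\pi=1$ and $\omega=1$. Trivial $V$ were treated in Sect.~\ref{formal}, so we exclude them. Put
\[
D_V(s)=\gamma^V(s,1\boxtimes1,\psi)/\gamma_0^V(s,\psi).
\]
By (7) this does not depend on $\psi$.

\subsection{Reduction to a sign}

\begin{prop}
$D_V$ is the constant $1$ or $-1$.
\end{prop}

\begin{proof}
Write $F=k((t))$ and let $u\in k$ be a non-square. Then $E$ is $F$, or $F(\sqrt a)$ with $a\in\{u,t,ut\}$, or the quaternion algebra with $i^2=u$, $j^2=t$. The space has a diagonal Gram matrix with entries in $\{1,u,t,ut\}$, except in the case $(\mathrm Q_{-1})$. There the entries can be taken in $\{i\}\cup k(i)^\times j$, since a skew-hermitian line is determined by its discriminant \cite[Ch.~10, \S3]{Sch85}.

The same formulas define an anisotropic space $\V$ over $k(t)$, unramified outside $0$ and $\infty$. The substitution $t\mapsto1/t$ extends to the algebra, and preserves the square classes and discriminants above. So it identifies $\V_\infty$ with $\V_0=V$.

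The trivial representation of the isometry group of $\V$ is cuspidal. Compare (10) for it with Tate's functional equation for $\gamma_0$. By (3) and (7) the places other than $0,\infty$ contribute $1$. Hence $D_V(s)^2=1$.
\end{proof}

\subsection{Determination of the sign}
The group $G$ is compact, and $H=P(G\times G)$ by (O1). Choose $K_H\supset G\times G$, and let $f_s$ be the section equal to $1$ on $K_H$. It spans the $G\times G$-invariants, and $Z(f_s)$ is the volume of $G$. Hence
\begin{equation}\label{ratio}
\Gamma(s)=Mf_s(1),\qquad \Gamma^*(s)=l_A(f_s)/l'_A(f_{-s}).
\end{equation}
Anisotropic quadratic spaces have dimension at most $4$, and anisotropic hermitian spaces at most $2$. So the integer $m$ of Sect.~\ref{pr} is odd, except for $\mathrm O(3)$ and $\mathrm U(2)$, where $m=2$.

\begin{prop}
If $m$ is odd, then $D_V=1$.
\end{prop}

\begin{proof}
Here $e=0$. The function $f_0\circ\nb$ is positive. It lies in $L^2(\fg)$, because $f_0^2$ is a density on the compact space $P\backslash H$. For $\Phi\in C_c^\infty(\fg\cap B^\times)$, Proposition~\ref{exist}(1) gives
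\[
\int l_A(f_0)\Phi(A)\,dA=\int_\fg f_0(\nb(X))\widehat\Phi(X)\,dX .
\]
By Plancherel's theorem these $\widehat\Phi$ are dense in $L^2(\fg)$. So $l_A(f_0)\ne0$ for some invertible $A$. For this $A$, \eqref{ratio} gives $\Gamma^*(0)=1$. Therefore $\gamma^V(\hf,1\boxtimes1,\psi)$ is the value of $r(A)$ at $s=0$. This is $\varepsilon(\hf,\chi_V,\psi)$ in the orthogonal type and $1$ otherwise.

The value $\gamma_0^V(\hf,\psi)$ is the same, since $\gamma_C(\hf,1,\psi)=1$ and $\gamma_C(\hf+i,1,\psi)\gamma_C(\hf-i,1,\psi)=1$ for integers $i$.
\end{proof}

\begin{prop}
If $m=2$, then $D_V=1$.
\end{prop}

\begin{proof}
Let $s$ be real and large. Then $\gamma_0^V(s+\hf,\psi)$ is a product of two negative numbers. Also $\Gamma(s)>0$ by \eqref{ratio}, and $\mu(A-e)>0$. So it suffices to find $A$ with $r(A)=-1$ and $c(A)<0$.

For $\mathrm O(3)$ we have $r(A)=\eta(V)=-1$. The space $\fg'$ is a line, so by \eqref{c}, $c(A)$ is a positive multiple of
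\[
\int_F^\st|x|^{2s-2}\psi(x)\,dx=\gamma(2-2s,1,\psi)<0.
\]

For $\mathrm U(2)$, take $T=\langle1,-1\rangle$ in the proof of Lemma~\ref{indep}. Then $\disc(A)=\det R/4\alpha^2$, so $r(A)=\chi_E(-\det R)=-1$. By \eqref{herm}, $c(A)$ is a positive multiple of
\[
\gamma(2-2s,1,\psi)\cdot\lambda\chi_E(-1)\cdot\gamma(1-2s,\chi_E,\psi).
\]
The last factor is a positive multiple of $\lambda$, and $\lambda^2=\chi_E(-1)$. Hence $c(A)<0$.
\end{proof}

This proves (8), and with it Theorem~\ref{main}.

\end{document}
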